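\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\ov}{\overline}
\newcommand{\jpsi}{J/\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\bm{\sigma}_1}
\newcommand{\sbb}{\bm{\sigma}_2}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Baryon Antibaryon Nonets from Meson Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonet pattern postulated for baryon-antibaryon bound states is derived from static meson exchange between complete baryon octets, with tensor forces included and annihilation neglected. For $J^P=0^-$, $1^-$ and $0^+$, any number of exchanged multiplets and any $F/D$ ratios, a singlet lies lowest, an octet comes next, and the exotic multiplets lie higher. Optimal bounds on these levels are given. The $S$ waves require a sign condition on the zero-range force, and the $0^+$ states require none. For empirical $F/D$ ratios the order survives with the physical baryon masses. In the $SU(3)$ limit the isovector is then less than $4\%$ nucleon-antinucleon, and the production ratio $\pi^0(p\ov p):K^-(p\ov\Lambda)$ is below $0.13$, where the Sakata scheme gives $1/2$.
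\end{abstract}

\maketitle

\section{Introduction}

Enhancements at baryon-antibaryon thresholds are now known in several channels. BES found one in $\jpsi\to\gamma p\ov p$, with no counterpart in $\jpsi\to\pi^0p\ov p$~\cite{bes03}, and another in $\jpsi\to K^-p\ov\Lambda$~\cite{bes04}. The first has $J^{PC}=0^{-+}$~\cite{bes12} and is often associated with the $X(1835)$~\cite{bes05}. BESIII has also reported enhancements in the $\Lambda\ov\Lambda$ system~\cite{bes26}.

Yuan, Mo and Wang~\cite{ymw} proposed that such states form $0^-$ and $1^-$ nonets built from $p$, $n$ and $\Lambda$, and obtained their relative production rates. The nonets were a postulate. Spectra have since been computed in color-magnetic quark models~\cite{dpy} and from QCD sum rules~\cite{wzq}, and the interaction has been fitted to data in $SU(3)$ chiral effective theory~\cite{yhm}. These calculations rest on particular parameter values. They do not give a general reason why a nonet should be preferred to the larger multiplets.

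Two earlier results come close to this question. In $N\ov N$ potential models the $\pi$ and $\rho$ tensor forces add coherently and favor isoscalars of natural parity~\cite{bdr,richard}. For a Goldstone boson and a hadron in the $SU(3)$ limit, Hyodo, Jido and Hosaka~\cite{hjh} showed that the Weinberg-Tomozawa force, a contact term of pure $F$ type, is too weak to bind exotic states.

This Letter proves an order of flavor multiplets for a whole class of baryon-antibaryon forces. The class allows exchanges of different ranges and $F/D$ ratios, and $S$-$D$ mixing. To our knowledge no such result has been given before. The method is of the Perron-Frobenius type, familiar from hadron mass inequalities~\cite{nl} and from Lieb's spin reflection positivity~\cite{lieb}. After recalling the Sakata scheme and specifying the forces, we derive the level order, treat symmetry breaking, and bound the production rates. The consequences for searches come last.

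\section{Sakata Nonets and Meson Exchange}

Following Fermi, Yang and Sakata~\cite{fys}, Ref.~\cite{ymw} treats $(p,n,\Lambda)$ as a triplet, so that nonets arise from $3\otimes\ov3$. We keep its names $\eta_B$, $\pi_B$ and $K_B$ for the isoscalar, isovector and strange isodoublet states, and use them for every $J^P$. Under the flavor group of QCD, however, these baryons belong to an octet, and
\[
8\otimes8=1\oplus8\oplus8\oplus10\oplus\ov{10}\oplus27 .
\]
A nonet has to be selected from these 64 states by the forces.

\subsection{The Hamiltonian}

We write a state $\sum X_{il}|B_i\ov{B_l}\rangle$ of given $J^{P}$ as an $8\times8$ matrix $X_L(p)$. Here $L$ is the orbital angular momentum, and the relative momentum $p$ is restricted by an arbitrary finite cutoff. The flavor norm is $\|X\|^2=\Tr X^\dagger X$. The Hamiltonian is $H=T-W$, with
\begin{align*}
TX&=\eps X+X\eps,\qquad \eps=\mathrm{diag}\sqrt{p^2+M_i^2},\\
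(WX)_L(p)&=\sum_{L'}\int\frac{p'^2dp'}{2\pi^2}\,W_{LL'}(p,p')X_{L'}(p').
\end{align*}
Thus positive $W$ means attraction.

A real meson field couples to the baryon through a Hermitian flavor matrix $K$. It couples to the antibaryon through $\pm K^T$, with the lower sign for vector mesons. Its static exchange contributes to $W$ the flavor map $X\mapsto KXK$, multiplied by
\begin{align*}
U_0&=\frac1{q^2+m^2},\qquad
U_P=\frac{(\sa\cdot\bm q)(\sbb\cdot\bm q)}{q^2+m^2},\\
U_M&=U_P-\sa\cdot\sbb\,\frac{q^2}{q^2+m^2}.
\end{align*}
Here $m>0$ is the meson mass and $\bm q=\bm p'-\bm p$. The form $U_0$ applies to scalar and electric vector couplings, $U_P$ to pseudoscalar couplings, and $U_M$ to magnetic vector couplings. Contact terms may be added in each $S$ wave. Annihilation and recoil corrections, including the spin-orbit force, are omitted.

\begin{table}[tb]
\caption{\label{tab:k}Partial-wave kernels. The two underlined constants are the only negative terms.}
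\begin{tabular}{llccc}\hline\hline
$J^P$ & wave & $U_0$ & $U_P$ & $U_M$\\ \hline
$0^-$ & $^1S_0$ & $y_0$ & $m^2y_0\ \underline{-1}$ & $2s$\\[2pt]
$1^-$ & $^3S_1$ & $y_0$ & $\frac13s$ & $\frac23m^2y_0\ \underline{-\frac23}$\\[4pt]
 & $^3S_1$-$^3D_1$ & $0$ & $\frac{\sqrt8}3\tau$ & $\frac{\sqrt8}3\tau$\\[2pt]
 & $^3D_1$ & $y_2$ & $\frac13m^2y_2+2z_2$ & $\frac43m^2y_2+2z_2$\\[2pt]
$0^+$ & $^3P_0$ & $y_1$ & $m^2y_1+4z_1$ & $2m^2y_1+4z_1$\\ \hline\hline
\end{tabular}
\end{table}

The partial-wave kernels are listed in Table~\ref{tab:k}. With $\langle\cdots\rangle$ the average over $x=\hat{\bm p}\cdot\hat{\bm p}'$, the functions appearing there are
\begin{align*}
y_L&=\Big\langle\frac{P_L(x)}{q^2+m^2}\Big\rangle,\qquad
z_L=\int_m^\infty y_L(\mu)\,\mu\,d\mu,\\
s&=\Big\langle\frac{q^2}{q^2+m^2}\Big\rangle=1-m^2y_0,\\
\tau&=p'^2y_0-2pp'y_1+p^2y_2 ,
\end{align*}
where $y_L(\mu)$ is evaluated at meson mass $\mu$, and $p'$ in $\tau$ is the $D$-wave momentum.

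To derive the table, put $Y=e^{-mr}/4\pi r$ and $Z=-Y'/r=\int_m^\infty Y(\mu)\mu\,d\mu$. In coordinate space, with $S_{12}$ the tensor operator,
\begin{align*}
U_P&=\tfrac13\sa\cdot\sbb\,[\delta(\bm r)-m^2Y]-\tfrac13S_{12}(m^2Y+3Z),\\
U_M&=U_P-\sa\cdot\sbb\,[\delta(\bm r)-m^2Y].
\end{align*}
The diagonal entries follow from $S_{12}=0$, $-4$, $-2$ in the $S$, $^3P_0$, $^3D_1$ waves. The transition entry is $\frac{\sqrt8}3\langle q^2P_2(\hat{\bm q}\cdot\hat{\bm p}')/(q^2+m^2)\rangle$, and $q^2P_2(\hat{\bm q}\cdot\hat{\bm p}')=p'^2-2pp'x+p^2P_2(x)$.

All four functions are nonnegative. For $s$ this is evident. For the others, set $\zeta=(p^2+p'^2+m^2)/2pp'>1$ and $v=\zeta+\sqrt{\zeta^2-1}\cosh\theta$. Heine's integral for the Legendre function $Q_L(\zeta)=2pp'y_L$ gives
\[
y_L=\int_0^\infty\!\frac{d\theta}{2pp'v^{L+1}},\qquad
\tau=\int_0^\infty\!\frac{(p'-p/v)^2}{2pp'v}\,d\theta .
\]

We therefore consider forces with the property
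\begin{equation}
WX=\sum_jk_j\,K_jXK_j,\quad (k_j)_{LL'}(p,p')\ge0, \tag{P}
\end{equation}
where the $k_j$ are bounded symmetric kernels.
\begin{itemize}
\item For $0^+$, (P) holds for all masses and couplings.
\item For $0^-$ and $1^-$, the underlined constants are contact terms. Property (P) holds if, after they are absorbed, the remaining contact interaction vanishes or is itself of the form (P).
\end{itemize}
In the $S$ waves, (P) is thus an assumption about the zero-range force only. We return to it in Sec.~\ref{sec:end}.

\subsection{Flavor factors}

For $SU(3)$ symmetric exchange of singlets and octets, (P) is understood as
\begin{equation}\label{W}
W=k_0+\sum_jk_j\,\Phi(f_j,d_j),\qquad k_0,\,k_j\ge0 .
\end{equation}
Here $\Phi(f,d)X=\sum_aK_aXK_a$ and $K_a=fF_a+dD_a$, with $f,d$ real, $(F_a)_{bc}=-if_{abc}$ and $(D_a)_{bc}=d_{abc}$. The matrix elements of $\Phi$ are classical crossing coefficients~\cite{deswart}, which we now collect.

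The singlet is $X=1$. The two octets are $F_b$ and $D_b$, of squared norms $3$ and $5/3$. Summing over $a$, one has~\cite{haber} $F_aF_a=3$, $D_aD_a=\frac53$, $F_aD_a=0$, and
\begin{align*}
F_aF_bF_a&=\tfrac32F_b, & F_aD_bF_a&=\tfrac32D_b,\\
D_aF_bD_a&=\tfrac56F_b, & D_aD_bD_a&=-\tfrac12D_b,\\
F_aF_bD_a&=-\tfrac32D_b, & F_aD_bD_a&=-\tfrac56F_b .
\end{align*}
The singlet eigenvalue is therefore $w_1=3f^2+\frac53d^2$, and
\begin{equation}\label{oct}
\begin{aligned}
\Phi F_b&=w_FF_b-3fd\,D_b, & w_F&=\tfrac32f^2+\tfrac56d^2,\\
\Phi D_b&=w_DD_b-\tfrac53fd\,F_b, & w_D&=\tfrac32f^2-\tfrac12d^2 .
\end{aligned}
\end{equation}
Between normalized octets the mixing element is $-\sqrt5fd$.

The exotic eigenvalues follow from two diagonal elements, to which only $a=3,8$ contribute. The values of $(K_3,\,2\sqrt3K_8)$ are $(\pm f,\,2d)$ for $\Sigma^\pm$, $(\frac{f+d}2,\,3f-d)$ for $p$, and $(\frac{f-d}2,\,-3f-d)$ for $\Xi^0$. The state $\Sigma^+\ov{\Sigma^-}$ is pure $27$. The state $p\ov{\Xi^0}$, with expectation value $-\frac12f^2-\frac16d^2$, is half $27$ and half $\ov{10}$. The map $X\to X^\dagger$ commutes with $\Phi$ and exchanges $10$ with $\ov{10}$. Hence
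\begin{equation}\label{ex}
w_{27}=\tfrac13d^2-f^2,\qquad w_{10}=w_{\ov{10}}=-\tfrac23d^2 .
\end{equation}

The signs of these coefficients do not settle the level order. A tensor force of either sign attracts in second order, the octet blocks of different exchanges need not commute, and unequal baryon masses mix the multiplets.

\section{$0^-$, $1^-$ and $0^+$ Nonets}

Fix one of the three values of $J^P$. Let $E[A]$ be the bottom of the spectrum of an operator $A$. The mass of a flavor sector means $E[H]$ in that sector. Since $W$ is compact, it is the mass of the lowest bound state if there is one, and the threshold otherwise. Two standard facts will be used.

(a) \emph{Let $T$ be flavor independent, and let the flavor operator norm of $W_{LL'}(p,p')$ be at most $k_{LL'}(p,p')$. Then $E[T-W]\ge E[T-k]$.} Indeed, $\varphi_L(p)=\|X_L(p)\|$ has the same norm and kinetic energy as $X$, and $(X,WX)\le(\varphi,k\varphi)$.

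(b) \emph{Let $W$ and $e^{-tT}$, $t>0$, preserve a closed convex cone that spans the space. If $M=E[H]$ is an eigenvalue, it has an eigenvector in the cone.} Indeed, the product formula shows that $e^{-t(H-M)}$ preserves the cone. As $t\to\infty$ this operator tends strongly to the ground-state projector, which cannot annihilate a spanning set.

\subsection{Order of the multiplets}

Let the baryons have a common mass $M_0$. Define the flavorless comparison problem
\[
\mathcal M(\lambda)=E[2\eps-k_0-\lambda k],\qquad k=\sum_jw_1(f_j,d_j)\,k_j .
\]
By (a), $\mathcal M$ is nonincreasing for $\lambda\ge0$.

\smallskip
\noindent\textbf{Theorem 1.} \emph{For every force (\ref{W}),
\begin{equation}\label{main}
\begin{gathered}
M_1=\mathcal M(1),\qquad \mathcal M(\tfrac67)\le M_8\le\mathcal M(\tfrac12),\\
M_{10}=M_{\ov{10}}\ge\mathcal M(\tfrac25),\qquad M_{27}\ge\mathcal M(\tfrac13).
\end{gathered}
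\end{equation}
None of the constants can be improved in this class. In particular, an exotic multiplet is bound only if a complete nonet is bound. If the octet is bound and $k_{LL}>0$ almost everywhere, then}
\begin{equation}\label{order}
M_1<M_8<\min(M_{10},M_{27}).
\end{equation}

\emph{Proof.} The singlet equation is the comparison problem at $\lambda=1$. Since $w_F=\frac12w_1$ for all $f$ and $d$, the trial states $\varphi_L(p)F_3$ give $M_8\le\mathcal M(\frac12)$.

The octet block (\ref{oct}) has nonnegative trace, so its norm is its larger eigenvalue,
\[
w_+=\tfrac32f^2+\tfrac16d^2+\sqrt{\tfrac49d^4+5f^2d^2}.
\]
The identity
\[
\big(\tfrac{15}{14}f^2+\tfrac{53}{42}d^2\big)^2-\tfrac49d^4-5f^2d^2=\tfrac{225}{196}(f^2-d^2)^2
\]
gives $w_+\le\frac67w_1$. Equation (\ref{ex}) gives $|w_{10}|\le\frac25w_1$ and $|w_{27}|\le\frac13w_1$. The three lower bounds now follow from the triangle inequality and (a).

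Suppose $\mathcal M(\lambda)<2M_0$. By (b) there is a normalized ground state $\varphi\ge0$. If $k_{LL}>0$, then for $\lambda'>\lambda$
\[
\mathcal M(\lambda')\le\mathcal M(\lambda)-(\lambda'-\lambda)(\varphi,k\varphi)<\mathcal M(\lambda).
\]
So $\mathcal M$ decreases strictly below threshold, and (\ref{main}) implies (\ref{order}).

The constant $\frac67$ is attained when all $f_j=d_j$, and $\frac12$ when all $d_j=0$. For the other two, take $k_0=0$ and a single kernel that only connects $S$ with $D$. Its sign can be absorbed into the $D$ wave. Then $f=0$ attains $\frac25$ and $d=0$ attains $\frac13$. \hfill$\square$

\smallskip
The theorem shows that a nonet without exotic partners needs no fine tuning. Multiply all octet exchanges by a factor $g$, and suppose that the singlet begins to bind at $g_1>0$. An octet then begins to bind between $\frac76g_1$ and $2g_1$. The decuplets cannot bind before $\frac52g_1$, nor the $27$ before $3g_1$. Throughout
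\[
2g_1<g\le\tfrac52g_1
\]
a nonet is bound and no exotic multiplet is, whatever the ranges and $F/D$ ratios.

The place of the second octet is not universal. It is degenerate with the first if all $d_j=0$, and with the exotic multiplets if all $f_j=d_j$.

\subsection{Broken symmetry}

We now keep the force (\ref{W}) but use the physical masses $M_N$, $M_\Lambda$, $M_\Sigma$, $M_\Xi=0.939$, $1.116$, $1.193$, $1.318$~GeV, with all channels coupled. States are labeled by strangeness $\mathcal S$ and isospin $I$. Let $M_{\rm ex}$ be the least mass in the exotic sectors $(|\mathcal S|,I)=(0,2)$, $(1,\frac32)$, $(2,0)$, $(2,1)$.

\smallskip
\noindent\textbf{Theorem 2.} \emph{Suppose that for each octet term of (\ref{W}), either $k_j$ is a positive semidefinite operator, or $\frac25\le f_j/d_j\le\frac32$. Then, at any coupling strength,}
\[
M(\pi_B)<M_{\rm ex},\qquad M(K_B)<M_{\rm ex}.
\]

The kernels $y_L$ and $z_L$ are projections of positive functions of $r$, and so are positive semidefinite, as is a positive constant. Thus $F/D$ is unrestricted for $0^+$, and for scalar, electric and contact terms. Only the spin-dependent couplings in $0^-$ and $1^-$ are restricted. The interval contains the $SU(6)$ value $\frac23$ and the axial value $0.58$ from hyperon decays~\cite{csw}.

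\emph{Proof.} We construct in each of the two sectors a unit flavor vector $t$ that has less kinetic energy than any exotic state, and at least as much attraction.

For the neutral isovector use the normalized $I=1$ states of $N\ov N$, $\Lambda\ov\Sigma+\Sigma\ov\Lambda$, $\Sigma\ov\Sigma$ and $\Xi\ov\Xi$. In this basis $F_3\propto(1,0,2,1)$ and $D_3\propto(1,\frac2{\sqrt3},0,-1)$. The antisymmetric vector orthogonal to $F_3$ is $(1,0,-1,1)$, in $10\oplus\ov{10}$. The symmetric vector orthogonal to $D_3$ is $(1,-\sqrt3,0,-1)$, in $27$. Choose
\begin{align*}
\sqrt{17}\,t_\pi&=(3,-\sqrt3,2,1)\\
&=\tfrac43(1,0,2,1)+\tfrac23(1,0,-1,1)\\
&\quad+(1,-\sqrt3,0,-1).
\end{align*}
The expectation value of $\Phi$ in this vector is
\[
w_\pi=\frac{32w_F+4w_{10}+15w_{27}}{51}=\frac{33f^2+29d^2}{51}.
\]

For the isodoublet use $N\ov\Lambda$, $N\ov\Sigma$, $\Lambda\ov\Xi$ and $\Sigma\ov\Xi$. With suitable phases the kaon couplings are proportional to $(3f+d,\,3f-3d,\,3f-d,\,3f+3d)$. The normalized octets are thus $e_F=(1,1,1,1)/2$ and $e_D=(1,-3,-1,3)/\sqrt{20}$. The other symmetric vector is $e_{27}=(3,1,-3,-1)/\sqrt{20}$. Choose
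\[
\sqrt2\,t_K=(1,1,0,0)=e_F-\tfrac1{\sqrt5}e_D+\tfrac2{\sqrt5}e_{27},
\]
which gives
\[
w_K=\tfrac12\big(w_F+\tfrac15w_D+2fd+\tfrac45w_{27}\big)=\tfrac12(f+d)^2 .
\]

For all $f$ and $d$, both choices obey
\begin{equation}\label{c1}
w_t\ge\max(0,w_{10},w_{27}),
\end{equation}
because $w_\pi\ge\frac13d^2$ and $w_K-w_{27}=\frac16(3f+d)^2$. For $\frac25\le f/d\le\frac32$ they also obey
\begin{equation}\label{c2}
w_t\ge\max(|w_{10}|,|w_{27}|),
\end{equation}
because the following four expressions are then positive:
\begin{align*}
w_\pi+w_{10}&=(33f^2-5d^2)/51,\\
w_\pi+w_{27}&=(46d^2-18f^2)/51,\\
w_K+w_{10}&=\tfrac12(f+d)^2-\tfrac23d^2,\\
w_K+w_{27}&=\tfrac12f(2d-f)+\tfrac56d^2 .
\end{align*}

The mean kinetic energy of $t_K$ is $\eps_N+\frac12(\eps_\Lambda+\eps_\Sigma)$, which is less than $T_*=\eps_N+\eps_\Sigma$. That of $t_\pi$ is
\[
T_*+\tfrac1{17}(\eps_N+3\eps_\Lambda+2\eps_\Xi-6\eps_\Sigma).
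\]
This too is less than $T_*$, by concavity of the square root, since $M_N^2+3M_\Lambda^2+2M_\Xi^2=8.09$~GeV$^2$ and $6M_\Sigma^2=8.54$~GeV$^2$. Both gaps are bounded away from zero below the cutoff.

The exotic sectors contain only $N\ov\Sigma$, $N\ov\Xi$, $\Sigma\ov\Sigma$, $\Sigma\ov\Xi$ and their conjugates, so $T\ge T_*$ there. Replacing $T$ by $T_*$ makes the problem diagonal in the representation $R=10,\ov{10},27$. With $w^j=w(f_j,d_j)$,
\begin{align*}
M_{\rm ex}&\ge\min_RE\Big[T_*-k_0-\sum_jw_R^jk_j\Big]\\
&\ge E\Big[T_*-k_0-\sum_jw_t^jk_j\Big].
\end{align*}
In the second step we first raise $w_R^j$ to $w_t^j\ge0$ in the positive semidefinite terms, using (\ref{c1}), which lowers the operator. We then apply (a), using (\ref{c2}) for the other terms. The trial states $\varphi_L(p)\,t$ show that the last line strictly exceeds the mass of the sector of $t$. \hfill$\square$

\smallskip
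The position of the isoscalar needs no $SU(3)$ symmetry at all.

\smallskip
\noindent\textbf{Theorem 3.} \emph{Let $H$ satisfy (P) and conserve isospin and strangeness, with otherwise arbitrary meson masses and couplings. Then no sector lies below $\eta_B$. If $M(\eta_B)<2M_N$, there is an isoscalar ground state whose $N\ov N$, $\Lambda\ov\Lambda$, $\Sigma\ov\Sigma$ and $\Xi\ov\Xi$ amplitudes are all nonnegative.}

\emph{Proof.} As in Ref.~\cite{lieb}, take the cone of states for which every $X_L(p)$ is a positive semidefinite matrix. It is preserved by $W$ and by $e^{-tT}X=e^{-t\eps}Xe^{-t\eps}$. If $E[H]<2M_N$, (b) gives a ground state in this cone. Average it over isospin and strangeness transformations. This preserves $\Tr X_L(p)$, so the result is a nonzero ground state in the cone with $I=\mathcal S=0$. Otherwise $E[H]=2M_N$, which is the isoscalar threshold. \hfill$\square$

\smallskip
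Under the hypotheses of Theorem 2, the two results give
\[
M(\eta_B)\le M(\pi_B),\,M(K_B)<M_{\rm ex}.
\]

\subsection{Wave functions and production rates}

For the rates we return to exact $SU(3)$, the approximation used for them in Ref.~\cite{ymw}.

\smallskip
\noindent\textbf{Theorem 4.} \emph{Let the octet be bound, and suppose that $\sum_jk_jd_j(2f_j-d_j)\ge0$ pointwise. Then a lowest octet has the form $X_a=\varphi_L(p)[F_a-\xi_L(p)D_a]$, with}
\begin{equation}\label{cone}
\varphi_L(p)\ge0,\qquad \tfrac12\le\xi_L(p)\le\xi_+\equiv3/\sqrt5 .
\end{equation}

The hypothesis says that the effective $F/D$ ratio of the force is at least $\frac12$. It holds, for instance, if all $0\le d_j/f_j\le2$.

\emph{Proof.} By (b), it suffices to show that $W$ preserves the cone (\ref{cone}). At fixed $L,L',p,p'$, let $\alpha$, $\beta$, $\gamma$ be the sums of $k_jf_j^2$, $k_jd_j^2$, $k_jf_jd_j$. Then $\gamma^2\le\alpha\beta$. For $\beta>0$ the octet exchange equals
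\[
\Phi(\gamma/\sqrt\beta,\sqrt\beta)+(\alpha-\gamma^2/\beta)\,\Phi(1,0),
\]
and for $\beta=0$ it equals $\alpha\Phi(1,0)$. On the octets $\Phi(1,0)=\frac32$. It remains to treat one $\Phi(f,d)$ with $f\ge d/2>0$.

By (\ref{oct}), $\Phi(F_a-\xi D_a)=uF_a-u'D_a$, where
\[
u=w_F+\tfrac53fd\,\xi>0,\qquad u'=3fd+w_D\,\xi .
\]
For $\frac12\le\xi\le\xi_+$ the combination
\[
u'-\tfrac12u=\tfrac32f^2(\xi-\tfrac12)+fd(3-\tfrac56\xi)-d^2(\tfrac12\xi+\tfrac5{12})
\]
increases with $f$. At $f=d/2$ it equals $d^2(43-26\xi)/48$, which is positive. Also
\[
\xi_+u-u'=\tfrac32(\xi_+-\xi)\big(f-\tfrac{\sqrt5}3d\big)^2+\tfrac43\xi d^2\ge0 .
\]
Hence $\frac12\le u'/u\le\xi_+$. \hfill$\square$

\smallskip
At each $L$ and $p$, the $N\ov N$ probability of $\pi_B$ is therefore
\begin{equation}\label{prob}
\frac{(1-\xi)^2/2}{3+5\xi^2/3}\le\frac{1/8}{41/12}=\frac3{82},
\end{equation}
and the total probability obeys the same bound. In the Sakata scheme it is one.

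A flavor-singlet quarkonium produces the eight pairs of a pseudoscalar meson and the conjugate $1^-$ bound state with equal amplitudes. The bound state couples to a free pair through the vertex $WX_a=(T-M_8)X_a$, which has the same $\xi_L(p)$. Apart from phase space, its contributions to the rates are thus proportional to the squared entries of $F_a-\xi D_a$. For $K^-(p\ov\Lambda)$ this is $(3-\xi)^2/12$, and the others are given relative to it in Table~\ref{tab:r}. The ranges hold for each $L$ and $p$, and hence for the summed rates. In particular,
\begin{equation}\label{ratio}
\frac{\pi^0(p\ov p)}{K^-(p\ov\Lambda)}\le\frac{3-\sqrt5}6\simeq0.127 ,
\end{equation}
which is $3.9$ times smaller than the Sakata value. For a $0^-$ state the same table applies with recoiling $\rho$, $K^*$ and $\omega_8$.

\begin{table}[tb]
\caption{\label{tab:r}Rates through the lowest octet relative to $K^-(p\ov\Lambda)$, without phase space. The second column is to be divided by $(3-\xi)^2$. The last column is evaluated for $\eta=\eta_8$.}
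\begin{tabular}{lcccc}\hline\hline
mode & numerator & range & $SU(6)$ & Ref.~\cite{ymw}\\ \hline
$\pi^0(p\ov p)$ & $3(1-\xi)^2$ & $0$--$0.128$ & $0.011$ & $1/2$\\
$\pi^+(n\ov p)$ & $6(1-\xi)^2$ & $0$--$0.255$ & $0.022$ & $1$\\
$K^-(p\ov{\Sigma^0})$ & $3(1+\xi)^2$ & $1.08$--$5.99$ & $2.31$ & absent\\
$\eta_8(p\ov p)$ & $(3+\xi)^2$ & $1.96$--$6.86$ & $3.30$ & $1/6$\\
$\eta_8(\Lambda\ov\Lambda)$ & $4\xi^2$ & $0.16$--$2.62$ & $2/3$ & $2/3$\\ \hline\hline
\end{tabular}
\end{table}

The column marked $SU(6)$ is the case in which every exchange has $d=0$ or $f/d=\frac23$. The octet equation then separates along the eigenvectors of $\Phi(2,3)$. The condition $u'=\xi u$ becomes $5\xi^2+6\xi=9$, so that
\[
\xi=\tfrac35(\sqrt6-1)\simeq0.870 ,
\]
independently of all strengths and ranges.

\section{Experimental Searches}

Radiative $\jpsi$ and $\psi'$ decays are the natural place to look for the lightest state. By Theorem 3 it is an isoscalar, as is the $X(1835)$. A bound isoscalar does not by itself imply bound partners: in the symmetric limit the octet needs at least $\frac76$ of the coupling that binds the singlet.

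In hadronic decays, Eq.~(\ref{prob}) makes $\pi N\ov N$ a poor channel for the isovector, although the Sakata scheme favors it. For $\xi=0.870$ the isovector is $47\%$ $\Sigma\ov\Sigma$, $41\%$ $\Xi\ov\Xi$, $12\%$ $\Lambda\ov\Sigma+\Sigma\ov\Lambda$ and $0.2\%$ $N\ov N$. The modes $\psi'\to\pi\Sigma\ov\Sigma$, $\pi\Lambda\ov\Sigma$ and $\pi\Xi\ov\Xi$ are therefore of interest. The strange member should be sought in $K^-p\ov{\Sigma^0}$ as well as in $K^-p\ov\Lambda$.

Equation (\ref{ratio}) points in the same direction as the data, which show an enhancement in $K^-p\ov\Lambda$ and none in $\pi^0p\ov p$~\cite{bes03,bes04}. The comparison is only qualitative, because the physical thresholds are hundreds of MeV apart and Table~\ref{tab:r} ignores this.

The level order can be tested in the exotic systems $p\ov{\Sigma^-}$, which is doubly charged, and $p\ov\Xi$. An exotic state lighter than the lowest $\pi_B$ or $K_B$ of the same $J^P$ cannot be produced by any force covered by Theorem 2.

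\section{Discussion and Conclusion}\label{sec:end}

Some condition on the zero-range force is unavoidable. A contact term $W=-C\Phi(1,0)$ with large $C>0$, acting alone, binds the $27$ and nothing else.

Property (P) does occur with empirical couplings. Let the pseudoscalar and magnetic octets have the same $F/D$, strengths $g_P^2$ and $g_M^2$, and masses $m_P\le m_V$. If no contact term is added, their sum in $^1S_0$ is
\[
\Big\langle\frac{2g_M^2q^2}{q^2+m_V^2}-\frac{g_P^2q^2}{q^2+m_P^2}\Big\rangle ,
\]
which is nonnegative when $2g_M^2/g_P^2\ge m_V^2/m_P^2$. If instead the $\delta$ functions are dropped, their sum in $^3S_1$ is
\[
\frac13\Big\langle\frac{2g_M^2m_V^2}{q^2+m_V^2}-\frac{g_P^2m_P^2}{q^2+m_P^2}\Big\rangle ,
\]
which is nonnegative when $2g_M^2/g_P^2\ge1$. The CD-Bonn $\pi$ and $\rho$ couplings~\cite{bonn} give $2g_M^2/g_P^2=2\times0.84\times7.1^2/13.6\simeq6.2$. Octet-averaged masses give $m_V^2/m_P^2\simeq4.3$. The octet exchange thus satisfies (P) for $0^-$ in the first convention and for $1^-$ in the second. For singlet exchange, (P) asks only that the total kernel be attractive. To secure (P) in both $S$ waves at once, an additional attractive contact term may be needed.

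The main limitation is annihilation, which is known to wash out many levels of real $N\ov N$ potentials~\cite{richard}. Suppose a flavor-conserving absorptive term $-i\Gamma$, with $\Gamma$ Hermitian, is added. The real part of any eigenvalue is then an expectation value of $H$, so the lower bounds in (\ref{main}) and the exclusion of exotic states below threshold remain valid. We have not proved that the nonet levels survive absorption or keep their order. Also, $SU(3)$ breaking in the meson masses is covered only by Theorem 3.

In summary, the nonet that Ref.~\cite{ymw} postulated is the lowest group of levels of every $SU(3)$ symmetric exchange force with property (P), for $J^P=0^-$ and $1^-$ and also for $0^+$. It binds before any exotic multiplet, by margins that do not depend on the couplings. For empirical $F/D$ ratios the order of the flavor sectors persists with the physical baryon masses. The wave functions differ from those of the Sakata scheme, and Table~\ref{tab:r} gives the production ratios that follow from them.

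\end{document}
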